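\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\efpo}{\textsc{EFPO}\xspace}
\newcommand{\yes}{\textsc{Yes}\xspace}
\newcommand{\no}{\textsc{No}\xspace}
\newcommand{\add}{\mathsf{add}}
\newcommand{\Sig}{\Sigma_2^{\mathrm p}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}

\title{Envy-Free and Pareto-Optimal Allocations:\\ Short Hardness Proofs for Three Values and for Three Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
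We consider the problem of deciding whether indivisible goods can be divided among agents with additive valuations in a way that is both envy-free and Pareto-optimal. Answering a question of Bouveret and Lang, Bu and Tao recently proved that this problem is $\Sig$-complete even when all item values lie in $\{0,1,2\}$. Their proof is a chain of five reductions. We give a single reduction from quantified satisfiability, whose analysis rests on two counting arguments.

Bu and Tao also proved $\Sig$-completeness for six agents with unrestricted additive valuations. We give a short proof that needs only three agents. This number is optimal unless $\NP=\Sig$.
\end{abstract}

\section{Introduction}
We study the allocation of indivisible goods to agents with additive valuations. The standard fairness requirement is \emph{envy-freeness}: nobody prefers another agent's bundle to her own. The standard efficiency requirement is \emph{Pareto-optimality}: nobody can be made better off without harming someone else. The two requirements cannot always be met together, which leads to the following question.

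\begin{itemize}
\item[] \emph{How hard is it to decide whether an envy-free and Pareto-optimal allocation exists?}
\end{itemize}

Bouveret and Lang~\cite{BL} left this question open for additive valuations, and also for additive valuations with values bounded by a constant. De Keijzer et al.~\cite{dK} proved $\Sig$-completeness in the first case, using values that grow with the input. The main result of Bu and Tao~\cite{BT} is that $\Sig$-completeness persists for \emph{$3$-ary} valuations, where every item is worth $0$, $1$, or $2$. They show that it also persists for six agents with unrestricted values.

The proof for $3$-ary valuations in~\cite[Sect.~4]{BT}, which is the only one we know of, is long. It passes from quantified satisfiability to quantified exact cover, and then to a quantified regular subgraph problem, using two constructions from the literature. A third reduction produces a fair division instance with values up to $3$ and with explicit bounds on the agents' utilities. A fourth removes the value $3$ by two kinds of gadgets, and a fifth removes the utility bounds by two more. The objective of this paper is to show that none of these intermediate problems is needed.

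\subsection{Our Results}
We prove the following statements for additive valuations.
\begin{enumerate}
\item Deciding whether an envy-free and Pareto-optimal allocation exists is $\Sig$-complete for $3$-ary valuations (Theorem~\ref{thm:values}).
\item The same problem is $\Sig$-complete for three agents (Theorem~\ref{thm:agents}). The cases of three, four, and five agents are not covered by~\cite{BT}.
\item Deciding whether a given allocation is Pareto-optimal is $\coNP$-complete for $3$-ary valuations (Theorem~\ref{thm:check}). This has a separate reduction in~\cite{BT}; here it is a special case of the first one.
\end{enumerate}
The only external facts we use are the $\Sig$-completeness of the two problems in Sect.~\ref{sec:problems}, which are also starting points in~\cite{BT}. We do not revisit the results of~\cite{BT} on social welfare or on non-additive valuations.

Both reductions follow one plan. Envy-freeness gives each agent a lower bound on her utility, and a Pareto-improvement preserves these bounds. We make the bounds so tight that the allocations meeting them can be described explicitly. One description then covers both the envy-free allocations and their possible improvements, so we never have to follow items along an improvement cycle.

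\subsection{Related Work}
\paragraph{Complexity of Envy-Freeness with Pareto-Optimality.}
The existence problem is $\NP$-complete for additive valuations with values in $\{0,1\}$~\cite{BL}, and for two additive agents~\cite{BT}. It becomes tractable when the number of agents and the range of values are both bounded~\cite{BBN,BT}. Checking Pareto-optimality was shown to be $\coNP$-complete in~\cite{dK}, and restricted cases were studied by Aziz et al.~\cite{Aziz}.

\paragraph{Origins of the Techniques.}
Several ingredients of Sect.~\ref{sec:values} are standard. Truth-setting rings and garbage collection come from the textbook reduction to three-dimensional matching~\cite{GJ}. Literal agents who release items to clause agents appear in~\cite{dK} and in hardness proofs for graph balancing~\cite{EKS,CCK}. A variable gadget very close to ours, a cycle forced to be oriented one way or the other, is used for max-min graph balancing by Schieber et al.~\cite{SST}. Adding a switch variable to every clause is familiar from the complexity of minimal models~\cite{EG}. What we add is the way the quantifiers are enforced: private items record the outer assignment in the utilities, and a single extra nonzero value makes one position of the switch cause envy.

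In Sect.~\ref{sec:agents}, we take two ideas from~\cite{BT}: the source problem, and the use of nearly identical valuations so that only an exchange of equal sums can be an improvement. The three-agent construction itself is different from theirs.

\section{Preliminaries}
\subsection{Fair Division Model}
An instance has a set $N$ of agents and a set $M$ of items. Agent $i$ has a non-negative integer value $v_i(o)$, written in binary, for each item $o$. Every function $f$ on items is extended to sets by $f(S)=\sum_{o\in S}f(o)$; in particular, valuations are \emph{additive}. They are \emph{$k$-ary} if all item values lie in $\{0,\ldots,k-1\}$.

An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles. It is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j\in N$. Its \emph{utility vector} is $u(A)=(v_i(A_i))_{i\in N}$. For vectors, $u\le u'$ is meant coordinatewise, and $u\prec u'$ means that $u\le u'$ and $u\ne u'$. An allocation $B$ \emph{Pareto-dominates} $A$ if $u(A)\prec u(B)$, and $A$ is \emph{Pareto-optimal} if there is no such $B$.

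\subsection{\efpo and Two $\Sig$-Complete Problems}\label{sec:problems}
Following~\cite{BT}, we write \efpo-$[n,\add,k]$ for the problem of deciding whether an instance with at most $n$ agents and $k$-ary additive valuations has an envy-free and Pareto-optimal allocation. The symbol $\infty$ removes the corresponding restriction. All these problems are in $\Sig$: they ask whether there is an envy-free $A$ such that every $B$ fails to Pareto-dominate $A$.

We reduce from the following two problems. The first is $\Sig$-complete by Stockmeyer~\cite{St} and Wrathall~\cite{Wr}, and the second by Berman et al.~\cite{Berman}.

\begin{problem}[Complement of $\forall\exists$-\textsc{3CNF}]\label{prob:sat}
Given a \textsc{3CNF} formula $\phi$ over disjoint sets of variables $X$ and $Y$, decide whether some assignment to $X$ has no extension to $X\cup Y$ that satisfies $\phi$.
\end{problem}

\begin{problem}[$\exists\forall$-\textsc{SubsetSum}]\label{prob:sum}
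Given multisets $V_\exists,V_\forall$ of positive integers and an integer $T$, all in binary, decide whether some subset sum $a$ of $V_\exists$ satisfies $a+b\ne T$ for every subset sum $b$ of $V_\forall$.
\end{problem}

\section{\efpo under $3$-ary Additive Valuations}\label{sec:values}
In this section, we prove the following lemma by a reduction from Problem~\ref{prob:sat}.

\begin{lemma}\label{lem:values}
\efpo-$[\infty,\add,3]$ is $\Sig$-hard.
\end{lemma}

Let $\phi=C_1\wedge\cdots\wedge C_m$ with $m\ge1$. Introduce a new variable $s$, and let
\[
\psi=D_1\wedge\cdots\wedge D_m,\qquad\text{where } D_j=C_j\vee\neg s .
\]
Let $Z=X\cup Y\cup\{s\}$ and $r=|Z|$. A \emph{model} is an assignment to $Z$ that satisfies $\psi$. Every assignment with $s$ false is a model. An assignment with $s$ true is a model if and only if it satisfies $\phi$.

Intuitively, allocations will encode models. The utilities will record the values of $X$ and ignore the values of $Y$. Making $s$ true will help one agent and harm nobody, but it will create envy. An envy-free allocation can therefore be Pareto-optimal only if its assignment to $X$ prevents $s$ from being made true.

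\subsection{The Construction}
There are two kinds of agents, \emph{literal agents} and \emph{collectors}, and two kinds of items, \emph{tokens} and \emph{ring items}. All values not specified below are $0$.

\begin{itemize}
\item \emph{Literal agents and tokens.} For each of the $2r$ literals $\ell$ over $Z$, create agents $a_{\ell,1},\ldots,a_{\ell,m}$. For each literal $\ell$ in
\[
L=\{x,\neg x: x\in X\}\cup\{s\},
\]
create one more agent $a_{\ell,0}$. Each agent $a_{\ell,j}$ has her own token $t_{\ell,j}$, which she values at $1$. The $2rm$ tokens with $j\ge1$ are called \emph{public}.

\item \emph{Rings.} For each $z\in Z$, arrange all the agents of $z$ and $\neg z$ in a ring, in any order, and put one ring item in each gap. Each agent then has a \emph{left item} and a \emph{right item}, and her right item is the left item of the next agent. An agent of $z$ values her right item at $2$ and her left item at $1$. An agent of $\neg z$ values her left item at $2$ and her right item at $1$.

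\item \emph{Collectors.} Create agents $c_1,\ldots,c_{rm}$. For $j\le m$, collector $c_j$ has value $1$ for each token $t_{\ell,j}$ such that $\ell$ occurs in $D_j$. Every other collector has value $1$ for every public token.

\item \emph{One extra value.} Collector $c_1$ also has value $1$ for the right item of $a_{\neg s,1}$, which we call $e^*$.
\end{itemize}

The instance is $3$-ary, has $O(rm)$ agents and items, and can be built in polynomial time.

For an assignment $\tau$ to $Z$, define a vector $u^\tau$, indexed by the agents, by
\[
u^\tau_i=\begin{cases}
1,&\text{if $i$ is a collector},\\
3,&\text{if $i=a_{\ell,0}$ and $\ell$ is true under $\tau$},\\
2,&\text{otherwise}.
\end{cases}
\]
The set $L$ contains both literals of each variable in $X$, no literal of a variable in $Y$, and $s$ but not $\neg s$. Hence
\begin{equation}\label{eq:order}
u^\tau\prec u^\sigma
\quad\Longleftrightarrow\quad
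\text{$\tau$ and $\sigma$ agree on $X$, $\tau(s)$ is false, and $\sigma(s)$ is true.}
\end{equation}

\subsection{$\Sig$-Hardness of \efpo-$[\infty,\add,3]$}
Call an allocation \emph{adequate} if every literal agent has utility at least $2$ and every collector has utility at least $1$. Each literal agent values some item at $2$, each collector values some item at $1$, and every item lies in some bundle. Therefore, \emph{every envy-free allocation is adequate}.

The next two propositions translate between adequate allocations and models.

\begin{proposition}\label{prop:decode}
For every adequate allocation $A$, there is a model $\tau$ with $u(A)\le u^\tau$. If $A$ is envy-free, then moreover $\tau(s)$ is false.
\end{proposition}
\begin{proof}
We first count ring items. A literal agent's token is worth only $1$ to her, so she holds her left item or her right item. There are as many ring items as literal agents. Thus, each literal agent holds exactly one ring item, and the collectors hold none. If an agent holds her right item, the next agent has lost her left item and must hold her right item too. So in each ring, either all agents hold their right items or all hold their left items.

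Let $\tau(z)$ be true if the agents in the ring of $z$ hold their right items, and false otherwise. The ring item held by $a_{\ell,j}$ is worth $2$ to her if $\ell$ is true, and $1$ if $\ell$ is false. In the second case she must also hold her token, and her utility is exactly $2$.

We now count public tokens. Only the $rm$ public tokens of true literals remain available, and each of the $rm$ collectors must hold one that she values. Hence these tokens all go to the collectors, one each, and every collector has utility exactly $1$. For $j\le m$, the token held by $c_j$ belongs to a true literal of $D_j$, so $\tau$ is a model. For a true literal $\ell$, agent $a_{\ell,j}$ has utility $2$ if $j\ge1$, and at most $3$ if $j=0$. This proves $u(A)\le u^\tau$.

Finally, if $\tau(s)$ is true, then $a_{\neg s,1}$ holds both her right item $e^*$ and her token $t_{\neg s,1}$. Collector $c_1$ values these two items at $2$ in total, so she envies $a_{\neg s,1}$.
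\end{proof}

\begin{proposition}\label{prop:encode}
For every model $\tau$, there is an allocation $A^\tau$ with $u(A^\tau)=u^\tau$. If $\tau(s)$ is false, then moreover $A^\tau$ is envy-free.
\end{proposition}
\begin{proof}
In the ring of $z$, give every agent her right item if $\tau(z)$ is true, and her left item otherwise. For each $j\le m$, choose a true literal $\ell$ of $D_j$ and give $t_{\ell,j}$ to $c_j$. Give the other $rm-m$ public tokens of true literals to the other $rm-m$ collectors, one each. Give every remaining token $t_{\ell,j}$ to $a_{\ell,j}$. The utility vector is $u^\tau$.

Each bundle is either a single token, or a single ring item possibly together with its holder's own token. Hence a literal agent values every other bundle at most $2$, and envies nobody. A collector values every bundle at most $1$, except possibly when the collector is $c_1$ and the bundle contains $e^*$. If $\tau(s)$ is false, then $e^*$ is held by an agent in the ring of $s$ other than $a_{\neg s,1}$. Among the tokens of that ring, $c_1$ values only $t_{\neg s,1}$, so this bundle is also worth only $1$ to her.
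\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
{[Completeness]} Suppose some assignment to $X$ has no extension satisfying $\phi$. Extend it to any assignment $\tau$ with $s$ false. Then $\tau$ is a model, and $A^\tau$ is envy-free by Proposition~\ref{prop:encode}. Suppose $B$ Pareto-dominates $A^\tau$. Then $B$ is adequate, so Proposition~\ref{prop:decode} gives a model $\sigma$ with
\[
u^\tau\prec u(B)\le u^\sigma .
\]
By~\eqref{eq:order}, $\sigma$ agrees with $\tau$ on $X$ and makes $s$ true. So $\sigma$ satisfies $\phi$, a contradiction. Thus, $A^\tau$ is Pareto-optimal.

[Soundness] Suppose every assignment to $X$ has an extension satisfying $\phi$, and let $A$ be any envy-free allocation. Proposition~\ref{prop:decode} gives a model $\tau$ with $u(A)\le u^\tau$ and $\tau(s)$ false. By assumption, some model $\sigma$ agrees with $\tau$ on $X$ and makes $s$ true. By~\eqref{eq:order} and Proposition~\ref{prop:encode},
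\[
u(A)\le u^\tau\prec u^\sigma=u(A^\sigma).
\]
Thus, $A$ is not Pareto-optimal.
\end{proof}

\section{\efpo with Three Agents}\label{sec:agents}
In this section, which is independent of Sect.~\ref{sec:values}, we prove the following lemma by a reduction from Problem~\ref{prob:sum}.

\begin{lemma}\label{lem:agents}
\efpo-$[3,\add,\infty]$ is $\Sig$-hard.
\end{lemma}

Intuitively, agent $1$ will hold a set of items that encodes a subset of $V_\exists$ or a subset of $V_\forall$. Trading a set of the first kind for one of the second kind will be a Pareto-improvement exactly when the two subset sums add up to $T$. Agent $3$ will envy agent $1$ whenever agent $1$ holds a set of the second kind.

\subsection{The Construction}
Let $p=\max\{|V_\exists|,|V_\forall|,1\}$. Create a set $P$ of $2p$ items and a set $Q$ of $2p+2$ items. Label the items of $P$ by the numbers in $V_\exists$, padded with zeros, and the items of $Q$ by the numbers in $V_\forall$, padded with zeros. Write $\lambda(o)$ for the label of item $o$.

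A \emph{$P$-selection} is a set of $p$ items of $P$, a \emph{$Q$-selection} is a set of $p+1$ items of $Q$, and a \emph{selection} is either of these. At least half of the labels in each of $P$ and $Q$ are zero. So the values of $\lambda$ on $P$-selections are exactly the subset sums of $V_\exists$, and its values on $Q$-selections are exactly the subset sums of $V_\forall$. Define
\[
d(o)=2p\lambda(o)-2T\quad(o\in P),\qquad\qquad d(o)=-2p\lambda(o)\quad(o\in Q).
\]
A $P$-selection $S$ has $d(S)=2p(\lambda(S)-T)$, and a $Q$-selection $S'$ has $d(S')=-2p\lambda(S')$. Hence $d$ is a multiple of $2p$ on every selection, and the input is a \yes instance if and only if
\begin{equation}\label{eq:yes}
\text{some $P$-selection $S$ satisfies $d(S)\ne d(S')$ for every $Q$-selection $S'$.}
\end{equation}

Add two items $g$ and $h$, so that $M=P\cup Q\cup\{g,h\}$. Let $R=p(p+1)$ and $E=\sum_{o\in P\cup Q}(|d(o)|+1)$. Agent $i\in\{1,2,3\}$ has the valuation
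\[
v_i=30E\cdot w+\delta_i,
\]
where the common \emph{weight} $w$ and the perturbations $\delta_i$ are as follows.
\[
\begin{array}{|c||c|c|c|c|}
\hline
 & o\in P & o\in Q & g & h\\
\hline
w & p+1 & p & 2R & 3R\\
\hline
\delta_1 & d(o)-1 & d(o) & 5E & 0\\
\delta_2 & d(o) & d(o) & -5E & -5E\\
\delta_3 & -1 & 0 & 1 & 0\\
\hline
\end{array}
\]
We have $|\delta_i(S)|\le E$ for all $S\subseteq P\cup Q$, and $|\delta_i(S)|\le 11E$ for all $S\subseteq M$. In particular, all item values are positive integers. They can be computed in polynomial time.

The total weight is $9R$, and every selection has weight $R$. For a selection $S$, define the allocation
\[
A^S=\bigl(\{g\}\cup S,\ (P\cup Q)\setminus S,\ \{h\}\bigr),
\]
in which every bundle has weight $3R$.

\subsection{$\Sig$-Hardness of \efpo-$[3,\add,\infty]$}
An allocation $A$ is \emph{proportional} if $v_i(A_i)\ge v_i(M)/3$ for each $i$. Every envy-free allocation is proportional, and so is every allocation that Pareto-dominates it.

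\begin{proposition}\label{prop:shape}
Every proportional allocation equals $A^S$ for some selection $S$.
\end{proposition}
\begin{proof}
Proportionality of $A$ gives $30E\,(w(A_i)-3R)\ge\delta_i(M)/3-\delta_i(A_i)>-30E$. As weights are integers, $w(A_i)\ge3R$ for each $i$, so all three bundles have weight exactly $3R$.

Thus, $h$ is alone in its bundle. If the bundle containing $g$ has $\alpha$ items of $P$ and $\beta$ items of $Q$, then $\alpha(p+1)+\beta p=p(p+1)$. So $p$ divides $\alpha$, and $(\alpha,\beta)$ is $(p,0)$ or $(0,p+1)$. This bundle is therefore $\{g\}\cup S$ for a selection $S$.

Proportionality now reads $\delta_i(A_i)\ge\delta_i(M)/3$. For agent $1$, this gives $\delta_1(A_1)\ge4E/3>E$, so she holds $g$. For agent $2$, it gives $\delta_2(A_2)\ge-11E/3>-5E$, so her bundle is not $\{h\}$. Hence $A=A^S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agents}]
We first determine when $A^S$ is envy-free. All bundles have the same weight, so only the perturbations matter. The value of $\delta_1$ is at least $4E$ on agent $1$'s bundle and at most $E$ on the others. The value of $\delta_2$ is at least $-E$ on agent $2$'s bundle and at most $-4E$ on the others. The value of $\delta_3$ is $0$ on agent $3$'s bundle, at most $0$ on agent $2$'s bundle, and $1-|S\cap P|$ on agent $1$'s bundle. By Proposition~\ref{prop:shape}, the envy-free allocations are therefore exactly the allocations $A^S$ where $S$ is a $P$-selection.

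Fix a $P$-selection $S$. By Proposition~\ref{prop:shape} again, any allocation that Pareto-dominates $A^S$ equals $A^{S'}$ for a selection $S'$. Let $\Delta=d(S')-d(S)$. Let $\eta=p$ if $S'$ is a $Q$-selection, and $\eta=0$ otherwise. Then
\[
u(A^{S'})-u(A^S)=(\Delta+\eta,\ -\Delta,\ 0).
\]
Since $\Delta$ is a multiple of $2p$, this vector is non-negative if and only if $\Delta=0$. In that case, it is nonzero if and only if $S'$ is a $Q$-selection. So $A^S$ is Pareto-optimal if and only if no $Q$-selection $S'$ has $d(S')=d(S)$. Hence an envy-free and Pareto-optimal allocation exists if and only if~\eqref{eq:yes} holds.
\end{proof}

\section{Combining the Results}

\begin{theorem}\label{thm:values}
For every $k\ge3$, \efpo-$[\infty,\add,k]$ is $\Sig$-complete.
\end{theorem}
\begin{proof}
Membership was noted in Sect.~\ref{sec:problems}. Hardness follows from Lemma~\ref{lem:values}, as a $3$-ary valuation is also $k$-ary.
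\end{proof}

\begin{theorem}\label{thm:agents}
For every $n\ge3$, \efpo-$[n,\add,\infty]$ is $\Sig$-complete.
\end{theorem}
\begin{proof}
Membership was noted in Sect.~\ref{sec:problems}, and hardness follows from Lemma~\ref{lem:agents}. If exactly $n$ agents are required, add $n-3$ agents, each of whom values only one new item that nobody else values. A Pareto-optimal allocation gives each new agent just that item, so the answer is unchanged.
\end{proof}

Unless $\NP=\Sig$, the number $3$ cannot be lowered in either theorem, because \efpo-$[\infty,\add,2]$ and \efpo-$[2,\add,\infty]$ are in $\NP$~\cite{BL,BT}.

\begin{theorem}\label{thm:check}
For $3$-ary additive valuations, deciding whether a given allocation is Pareto-optimal is $\coNP$-complete, even if the allocation is envy-free.
\end{theorem}
\begin{proof}
A Pareto-dominating allocation certifies a \no instance. For hardness, apply the construction of Sect.~\ref{sec:values} to a \textsc{3CNF} formula $\phi$ with $X=\emptyset$, and let $\tau$ make every variable false. The allocation $A^\tau$ is envy-free and can be computed in polynomial time. By the two halves of the proof of Lemma~\ref{lem:values}, it is Pareto-optimal if and only if $\phi$ is unsatisfiable.
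\end{proof}

\begin{remark}
All three theorems remain true if items may be left unallocated. In our instances, every item has positive value to some agent, so an allocation that omits an item is Pareto-dominated by a complete one. The set of Pareto-optimal allocations is thus the same under both conventions.
\end{remark}

\end{document}
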